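# Continuation and rigidity of convex noncommutative germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Pascoe, Tully-Doyle and Vinnikov proved that a noncommutative (nc) function is quadratic if it is convex and given by a power series on a ball whose radius does not depend on the matrix size, and is real entire at every size. We remove the uniform radius and the power series, and allow any base point. Entireness is needed only for the trace along finitely many lines of 2×2 matrices, and we determine exactly which sets of lines suffice. For functions that are not entire, we show that every real analytic continuation at a single matrix size extends to the convex hull of its domain and is convex there. We also prove that global convexity at a single size $n\ge2$ forces a function to be quadratic at that size.

## 1. Introduction

### Setting

Let $\mathbb H_n$ be the complex Hermitian $n\times n$ matrices. For $X\in\mathbb H_n^d$ put $\|X\|=\max_i\|X_i\|$, and let $\mathcal B_n(r)$ be the open ball of radius $r$ about $0$. We call $n$ the *level*.

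An **nc germ** consists of radii $\infty\ge r_1\ge r_2\ge\dots$, all positive, and maps $F=F_n:\mathcal B_n(r_n)\to M_N\otimes M_n$ with Hermitian values, such that
$$F(U^*XU)=(I\otimes U)^*F(X)(I\otimes U),\qquad F(X\oplus Y)=F(X)\oplus F(Y)$$
for unitary $U$, whenever the left sides are defined. No regularity is assumed. The germ is **convex** if each $F_n$ is convex for the semidefinite order. It is **uniform** if $\inf r_n>0$. A *quadratic* is an nc polynomial of degree at most two with coefficients in $M_N$.

### Previous results

- Helton and McCullough [HM] proved that an nc polynomial is quadratic if it is convex on an nc open set, or on all matrices of a sufficiently large size. Versions with parameters are in [HHLM]. Quasiconvex polynomials are treated in [BM, DHM].
- Helton, McCullough and Vinnikov [HMV] proved that a rational function convex near $0$ has a *butterfly realization* $\ell+\Lambda^*L^{-1}\Lambda$, with $\ell,\Lambda,L$ affine. It is then convex wherever $L\succ0$. See [JKMMP] for partial convexity.
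- Helton, Pascoe, Tully-Doyle and Vinnikov [HPTV] considered nc functions $F(a,x)$ and a fixed tuple $A$. They assumed that the maps $X\mapsto F(A\otimes I_m,X)$ are convex and given by an nc power series on a ball about $0$ of radius independent of $m$. They also assumed that each of these maps continues real analytically to all Hermitian $X$. They concluded that these maps have degree at most two.
- Pascoe and Tully-Doyle [PT] proved that locally bounded convex nc functions on convex nc domains are analytic and have butterfly realizations. For uniform germs, this makes a power series hypothesis unnecessary.
- Pascoe [P] recently deduced an extension theorem to nc convex hulls. It concerns functions on bounded free sets of Hilbert space operators that agree with a convex nc function in a uniform neighborhood of each point.

Beyond rational functions, these results all use uniform neighborhoods. A general convex germ need not be analytic or have a butterfly realization (Example 8.1).

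### New results

A **continuation** of $F_n$ is a real analytic function on a connected open set $U\subseteq\mathbb H_n^d$ containing $0$ that agrees with $F_n$ near $0$.

A set of Hermitian $d$-tuples is **determining** if no nonzero polynomial $\sum q_{ij}x_ix_j$, with $q_{ij}\in\mathbb C$, vanishes on it. Here are two examples, written with matrix units $e_{ij}$.

1. The $\binom d2$ tuples of $2\times2$ matrices with $Z_i=e_{11}$, $Z_j=e_{12}+e_{21}$ and all other entries zero, for $i<j$. Indeed, $Z_i^2,Z_iZ_j,Z_jZ_i,Z_j^2$ are linearly independent. For $d=1$ take $Z=e_{11}$.
2. The single tuple $Z_i=e_{0i}+e_{i0}$ of size $d+1$. Indeed, the products $Z_iZ_j=\delta_{ij}e_{00}+e_{ij}$ are linearly independent.

Padding the first example with zeros shows that $\mathbb H_n^d$ is determining for every $n\ge2$.

**Theorem A (rigidity).** *For a convex nc germ $F$ the following are equivalent.*

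(a) *There is a quadratic $Q$ with $F_n=Q$ on $\mathcal B_n(r_{3n})$ for every $n$.*

(b) *For one $n\ge2$, $F_n$ has a continuation whose domain is not contained in any half-space.*

(c) *For each $Z$ in some determining set, $t\mapsto\operatorname{tr}F(tZ)$ agrees near $0$ with a real analytic function on $\mathbb R$.*

(d) *For each $Z$ in some determining set, the fourth derivative of $t\mapsto\operatorname{tr}F(tZ)$ vanishes at $0$.*

The derivative in (d) always exists (Lemma 3.2). The domain in (b) may be an arbitrarily thin neighborhood of a suitable curve. For $d=2$, condition (c) concerns one scalar function on one line of $2\times2$ matrices. The theorem fails for every non-determining set, and (b) is insufficient with $n=1$ (Section 8).

For uniform germs, the equivalence of (a), (c) and (d) could also be extracted from [PT]. Condition (b) rests on the next theorem. Write $P_k(X)=\frac1{k!}\frac{d^k}{dt^k}F(tX)|_{t=0}$.

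**Theorem B (continuation).** *Let $F$ be a convex nc germ, and let $n$ be any level at which $F_n$ is real analytic near $0$. There is a continuation $G_n$ of $F_n$, with domain $\Omega_n$, of which every continuation is a restriction. The set $\Omega_n$ is convex and $G_n$ is convex on it. No analytic continuation along a path in $\mathbb H_n^d$ starting at $0$ reaches $\partial\Omega_n$.*

*Moreover, if $\mathcal B_n(R)\subseteq\Omega_n$ and $\|X\|=\rho R$ with $\rho<1$, then*
$$\frac{P_2(X)}{1+\rho}\preceq G_n(X)-P_0(X)-P_1(X)\preceq\frac{P_2(X)}{1-\rho}.\tag{1}$$

Even when a butterfly realization exists, $\Omega_n$ can be larger than the set where its pencil is positive (Example 8.2). We derive Theorem B from a version of Gårding's theorem on hyperbolic polynomials for real analytic functions (Theorem 4.1).

**Theorem C (one level).** *Fix $n\ge2$. Let $F:\mathbb H_n^d\to M_N\otimes M_n$ be Hermitian-valued, convex and unitarily equivariant. Suppose that $(I\otimes e_1)^*F(0\oplus Y)(I\otimes e_1)$ does not depend on $Y\in\mathbb H_{n-1}^d$, as is the case for any nc function. Then $F$ agrees with a quadratic on $\mathbb H_n^d$.*

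For scalar functions of one variable this follows from [HT]. For polynomials it gives the optimal matrix size in the global Helton–McCullough theorem over $\mathbb C$ (Corollary 6.1).

In the setting of [HPTV], Theorem A gives the following.

**Theorem D.** *Let $A\in\mathbb H_\kappa^{\tilde g}$ and $B\in\mathbb H_\kappa^g$. Let $F(a,x)$ be a matrix-valued nc function with Hermitian values, so that $F$ respects direct sums and unitary equivalence. Suppose that for each $m$ the map $f_m(X)=F(A\otimes I_m,X)$ is defined and convex on some ball about $B\otimes I_m$. Suppose also that one of the following holds.*

(i) *The germ of $f_2$ at $B\otimes I_2$ continues real analytically to a connected open set that is not contained in any half-space.*

(ii) *The germ of $\operatorname{tr}f_2$ at $B\otimes I_2$ continues real analytically along the whole of each of the $\max\{1,\binom{g\kappa^2}2\}$ lines specified in Section 7.*

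*Then there is a matrix-valued nc polynomial $p(a,b,x)$, of degree at most two in $x$, such that for every $m$*
$$F(A\otimes I_m,X)=p(A\otimes I_m,B\otimes I_m,X)\quad\text{for $X$ near }B\otimes I_m .$$
*If every $f_m$ is defined and real analytic on all of $\mathbb H_{\kappa m}^g$, then this holds for all $X$, and $p$ can be chosen independent of $b$.*

The main theorem of [HPTV] follows by taking $B=0$ and applying the identity theorem. Its authors note that their results do not imply the quasiconvexity theorem of [BM]. Proposition 7.1 extends that theorem to arbitrary nc functions.

## 2. One variable

A real function on an open interval is *$k$-convex* if it is convex on the matrices in $\mathbb H_k$ with spectrum in that interval. Put
$$K_k(f;t)=\left[\frac{f^{(i+j)}(t)}{(i+j)!}\right]_{i,j=1}^k .$$
We use the following result [HT, Theorem 1.2; He, Theorem 7].

**(K)** *A $C^{2k}$ function on an open interval is $k$-convex if and only if $K_k(f;t)\succeq0$ for every $t$ in the interval.*

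Mollification preserves $k$-convexity on slightly smaller intervals, since it averages translates.

**Lemma 2.1.** *Let $f$ be $3$-convex on an open interval $J\ni0$ and $C^4$ near $0$, with $f^{(4)}(0)=0$. Then $f$ is a polynomial of degree at most two on $J$.*

*Proof.* Being convex, $f$ is continuous. Let $f_\delta$ be its mollifications and $h_\delta=f_\delta^{(4)}$. The lower right $2\times2$ block of $K_3(f_\delta;t)$ gives
$$h_\delta\ge0,\qquad h_\delta''\ge0,\qquad h_\delta h_\delta''\ge\tfrac65(h_\delta')^2 .$$
Hence $\log(h_\delta+\eta)$ is convex for every $\eta>0$. Letting $\eta\to0$ gives
$$h_\delta(\theta t)\le h_\delta(0)^{1-\theta}h_\delta(t)^\theta\qquad(0<\theta<1).$$

The $h_\delta$ are nonnegative and converge as distributions, so their integrals over compact subintervals stay bounded. The value of a convex function at a point is at most its average over an interval centered there. Thus the $h_\delta$ are locally uniformly bounded.

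Since $h_\delta(0)\to0$, it follows that $h_\delta\to0$ pointwise and locally boundedly on $J$. So $f^{(4)}=0$ as a distribution, and $f$ is a polynomial of degree at most three. Finally, $0\le\det K_2(f;t)=-f'''(t)^2/36$. ∎

The next lemma is classical moment theory.

**Lemma 2.2.** (i) *Let $f$ be real analytic on $(-R,R)$, where $0<R\le\infty$, with $K_k(f;0)\succeq0$ for all $k$. Then there is a finite positive measure $\mu$ on $[-1/R,1/R]$ with*
$$f(t)=f(0)+f'(0)t+\int\frac{t^2}{1-st}\,d\mu(s)\qquad(|t|<R).$$

(ii) *Let $\Psi$ be holomorphic on the upper half-plane $\mathbb C_+$, with $\operatorname{Im}\Psi\le0$. Suppose $\Psi(w)=\sum_{k\ge1}a_kw^{1-k}$ for large $|w|$, with real $a_k$. Then $[a_{i+j}]_{i,j=1}^k\succeq0$ for all $k$.*

*Proof.* (i) Let $a_k$ be the Taylor coefficients of $f$. Hamburger's theorem gives a positive measure $\mu$ with $a_{k+2}=\int s^kd\mu$. These moments grow at most geometrically, so $\mu$ has compact support and the formula holds near $0$.

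Suppose $s_0=\max\operatorname{supp}\mu>1/R$. By the identity theorem,
$$\int\frac{d\mu(s)}{w-s}=wf(1/w)-a_0w-a_1\qquad(w>s_0).$$
The right side extends holomorphically to a disc about $s_0$ and is real on its real diameter. It equals the left side off the real axis in that disc. By Stieltjes inversion, $\mu$ vanishes near $s_0$, a contradiction. The lower endpoint is handled in the same way. The identity theorem now gives the formula on $(-R,R)$.

(ii) Take the Nevanlinna representation of $-\Psi$. Its measure $\mu$ has compact support by Stieltjes inversion. It has no linear term because $\Psi$ is bounded at infinity. So $\Psi(w)=a_1+\int(w-s)^{-1}d\mu(s)$, and $a_{k+2}=\int s^kd\mu$. ∎

## 3. Regularity of convex germs

In this section $F$ is a convex nc germ. The first lemma is the slicing argument of [HPTV].

**Lemma 3.1.** *Let $X,H\in\mathbb H_n^d$ and $v\in\mathbb C^N\otimes\mathbb C^n$. Then $f(t)=v^*F(X+tH)v$ is $k$-convex on $J=\{t:\|X+tH\|<r_{nk}\}$.*

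*Proof.* Let $T\in\mathbb H_k$ have eigenvalues $t_j\in J$. The tuple $X\otimes I_k+H\otimes T$ is unitarily equivalent to $\bigoplus_j(X+t_jH)$, so it lies in $\mathcal B_{nk}(r_{nk})$. The two germ axioms give
$$f(T)=(v\otimes I_k)^*F(X\otimes I_k+H\otimes T)(v\otimes I_k).$$
The right side is convex in $T$. ∎

**Lemma 3.2.** *For all $n$ and $\ell$, the map $F_n$ is $C^\ell$ on some ball about $0$.*

*Proof.* Choose real coordinates on $\mathbb H_n^d\cong\mathbb R^D$, and choose $k$ with $2k>\ell+3D/2$. On $\mathcal B_n(r_{nk})$ the function $u=v^*F_nv$ is convex, hence continuous. By Lemma 3.1 it is $k$-convex along every line. The same holds for its mollifications on slightly smaller balls.

By (K), $\sum_j\partial_j^{2k}u$ is a positive distribution. It is therefore a measure, and so belongs to the Sobolev space $H^{-D}_{\rm loc}$. The operator $\sum_j\partial_j^{2k}$ is elliptic, so $u\in H^{2k-D}_{\rm loc}\subseteq C^\ell$. Polarizing in $v$ finishes the proof. ∎

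**Lemma 3.3.** *Each $P_k$ is a homogeneous nc polynomial of degree $k$ with coefficients in $M_N$. Moreover $P_4(X)\succeq0$ for every Hermitian tuple $X$.*

*Proof.* By Lemma 3.2, $P_k$ is a homogeneous polynomial map of degree $k$ on each $\mathbb H_n^d$. Extend it to a complex polynomial map on $M_n^d$. The extension respects direct sums and unitary conjugation. It therefore respects all similarities, since a holomorphic function on $GL_n$ that vanishes on the unitary group is zero.

A family of maps on the spaces $M_n^d$ that respects direct sums and similarities, and is polynomial of bounded degree in the matrix entries, is an nc polynomial [KV, Theorem 6.1]. This proves the first claim. The second follows from Lemma 3.1 and (K) with $k=2$. ∎

## 4. Analytic continuation preserves convexity

Let $f$ be a real-valued real analytic function near $x\in\mathbb R^D$, and write $f(x+th)=\sum_k f_k(x;h)t^k$. Call $x$ a **Kraus point** of $f$ if
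$$[f_{i+j}(x;h)]_{i,j=1}^k\succeq0\qquad\text{for all }h\in\mathbb R^D\text{ and all }k.$$
This condition involves only the lines through $x$.

**Theorem 4.1.** *Let $U\subseteq\mathbb R^D$ be open and connected, and let $f:U\to\mathbb R$ be real analytic with at least one Kraus point. Then $f$ extends real analytically to $\operatorname{conv}U$, and every point of $\operatorname{conv}U$ is a Kraus point of the extension. In particular, the extension is convex.*

The model is Gårding's theorem [G] that hyperbolicity of a polynomial in one direction spreads to a convex cone of directions. Gårding's proof follows the roots of the polynomial. We use instead the Bernstein–Siciak method of polynomial expansions for separately analytic functions [S], together with Bochner's tube theorem.

For open $V\subseteq\mathbb R^D$ define the tube
$$T(V)=\{(z_0,z)\in\mathbb C\times\mathbb C^D:\ \operatorname{Im}z_0>0,\ \operatorname{Im}z/\operatorname{Im}z_0\in V\}.$$

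**Lemma 4.2.** *Every Kraus point $x_0$ of $f$ has a convex open neighborhood $V\subseteq U$ with two properties.*

(i) *There is a holomorphic function $\Phi$ on $T(V)$ with $\Phi(iy_0,iy)=iy_0f(y/y_0)$ whenever $y_0>0$ and $y/y_0\in V$.*

(ii) *Every point of $V$ is a Kraus point.*

*Proof.* Translations and dilations of $x$ correspond to real linear changes of $(z_0,z)$. Adding an affine function to $f$ adds a linear function to $\Phi$. So we may assume that $x_0=0$, $f(0)=0$, $\nabla f(0)=0$, $(-1,1)^D\subseteq U$, and that $f$ extends holomorphically from this cube to the polydisc $\{|z|_\infty<1\}$. Take $V=\{x:\sum|x_j|<1\}$, so that
$$T:=T(V)=\Big\{\sum_{j=1}^D|\operatorname{Im}z_j|<\operatorname{Im}z_0\Big\}.$$

For real $x$, apply Lemma 2.2(i) to $t\mapsto f(tx)$. This gives a positive measure $\mu_x$ on $[-|x|_\infty,|x|_\infty]$. Its $k$th moment is $f_{k+2}(0;x)$, a polynomial in $x$ of degree at most $k+2$. Define
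$$\Phi(z_0,x)=\int\frac{d\mu_x(s)}{z_0-s}\qquad(z_0\in\mathbb C_+,\ x\in\mathbb R^D).\tag{2}$$
On this set $\operatorname{Im}\Phi\le0$. Also $\Phi(z_0,x)=z_0f(x/z_0)$ when $|z_0|>|x|_\infty$.

*Step 1: extension to $T$.* Write $w\in\mathbb C$ as $w=\frac12(u+u^{-1})$ with $0<|u|\le1$. On $\mathbb C_+$ the function $u=u(w)$ is holomorphic and $|u|<1$. Put
$$\gamma(w)=-\log|u|=|\operatorname{Im}\arcsin w|.$$
Then
$$M\gamma(w/M)\to|\operatorname{Im}w|\quad\text{locally uniformly as }M\to\infty.\tag{3}$$
Bernstein's inequality states that $|p(w)|\le e^{k\gamma(w)}\max_{[-1,1]}|p|$ for polynomials of degree at most $k$.

Let $U_k$ be the Chebyshev polynomials of the second kind. For $\sigma\in[-1,1]$ and $|u|<1$ they satisfy $|U_k(\sigma)|\le k+1$ and $\sum_kU_k(\sigma)u^k=(1-2\sigma u+u^2)^{-1}$. So for $x\in[-M,M]^D$,
$$\Phi(z_0,x)=\frac2M\sum_{k\ge0}p_{k,M}(x)\,u(z_0/M)^{k+1},\qquad p_{k,M}(x)=\int U_k(s/M)\,d\mu_x(s).\tag{4}$$

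Each $p_{k,M}$ is a polynomial of degree at most $k+2$. On $[-M,M]^D$ it is bounded by $(k+1)C_M$, where $C_M$ is the maximum of $f_2(0;x)$ on that cube. Applying Bernstein's inequality in each variable gives
$$|p_{k,M}(z)|\le(k+1)C_M\exp\Big((k+2)\sum_{j=1}^D\gamma(z_j/M)\Big).$$
Hence the series (4), with $z$ in place of $x$, converges locally uniformly on
$$O_M=\Big\{z_0\in\mathbb C_+,\ \sum_{j=1}^D\gamma(z_j/M)<\gamma(z_0/M)\Big\}.$$

Exhaust $T$ by increasing, relatively compact, convex open sets $T_\nu$ containing $(i,0)$. By (3), for each $\nu$ and all large $M$ we have $T_\nu\subseteq O_M$ and $|z|_\infty<M$ on $T_\nu$. So each $T_\nu$ carries a holomorphic function that equals (2) at the points with real $z$. Such a function is unique by the identity theorem. These functions therefore glue to a holomorphic function $\Phi$ on $T$ extending (2).

The open set $T'=T\cap\{|z|_\infty<|z_0|\}$ is connected, since shrinking $z$ to $0$ keeps a point in $T'$. Comparing values at real $z$ gives
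$$\Phi(z_0,z)=z_0f(z/z_0)\qquad\text{on }T'.\tag{5}$$
The purely imaginary points of $T$ lie in $T'$, so (i) follows.

*Step 2: positivity.* Fix $x\in V$ and $h\in\mathbb R^D$. For $\varepsilon>0$ put
$$\Psi_\varepsilon(w)=\Phi(w+i\varepsilon,\,h+wx)-wf(x).$$
The argument of $\Phi$ lies in $T$ whenever $\operatorname{Im}w\ge0$. So $\Psi_\varepsilon$ is holomorphic on a neighborhood of the closed upper half-plane. For large $|w|$ the argument lies in $T'$, and (5) gives
$$\Psi_\varepsilon(w)=(w+i\varepsilon)f\Big(x+\frac{h-i\varepsilon x}{w+i\varepsilon}\Big)-wf(x)=O(1).$$
For real $w$, (2) gives $\operatorname{Im}\Psi_\varepsilon(w)\le0$. By the maximum principle for bounded harmonic functions, $\operatorname{Im}\Psi_\varepsilon\le0$ on $\mathbb C_+$.

Let $\varepsilon\to0$. The function $\Psi(w)=\Phi(w,h+wx)-wf(x)$ is holomorphic on $\mathbb C_+$ and has $\operatorname{Im}\Psi\le0$. For large $|w|$, (5) gives
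$$\Psi(w)=w\big(f(x+h/w)-f(x)\big)=\sum_{k\ge1}f_k(x;h)w^{1-k}.$$
By Lemma 2.2(ii), $x$ is a Kraus point. ∎

*Proof of Theorem 4.1.* The set of Kraus points is closed in $U$ by continuity and open by Lemma 4.2. So it is all of $U$.

Cover $U$ by neighborhoods $V$ from the lemma. Two of the resulting functions $\Phi$ agree at the purely imaginary points of the convex tube $T(V)\cap T(V')=T(V\cap V')$, hence on all of it. They therefore glue to a holomorphic function on $T(U)$.

Bochner's tube theorem [Hö, Theorem 2.5.10] states that a holomorphic function on $\mathbb R^{D+1}+iC$, with $C$ open and connected, extends holomorphically to $\mathbb R^{D+1}+i\operatorname{conv}C$. Here $C$ is the cone over $U$, and its convex hull is the cone over $\operatorname{conv}U$. So $\Phi$ extends to $T(\operatorname{conv}U)$.

The function $x\mapsto-i\Phi(i,ix)$ is real analytic on $\operatorname{conv}U$. It equals $f$ on $U$, so it is real-valued. The first paragraph now applies to this extension. In particular $f_2(x;h)\ge0$ everywhere, which gives convexity. ∎

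*Proof of Theorem B.* Let $G$ be a continuation of $F_n$ with domain $U$. By Lemma 3.1 and (K), $0$ is a Kraus point of $v^*Gv$ for every $v$. By Theorem 4.1 and polarization, $G$ extends to a continuation on $\operatorname{conv}U$, and this extension is convex.

Two continuations with convex domains agree on the intersection of those domains, which is connected and contains $0$. So the union $\Omega_n$ of all such convex domains carries a continuation $G_n$, and $G_n$ extends every other continuation. Applying the previous paragraph to $G_n$ shows that $\operatorname{conv}\Omega_n=\Omega_n$ and that $G_n$ is convex.

Suppose continuation along a path reached a first point of $\partial\Omega_n$. The germ there, defined on a ball $W$, would agree with $G_n$ on an open part of the convex set $W\cap\Omega_n$, hence on all of it. This would give a continuation to $\Omega_n\cup W$, contradicting maximality.

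For (1), apply Lemma 2.2(i) to $t\mapsto v^*G_n(tX)v$ on $|t|<1/\rho$. The measure is supported in $[-\rho,\rho]$ and has mass $v^*P_2(X)v$. Now set $t=1$. ∎

## 5. Proof of Theorem A

**(a)⇒(b).** The polynomial $Q$ is a continuation of $F_2$ to $\mathbb H_2^d$.

**(b)⇒(c).** By Theorem B, $\Omega_n$ is an open convex set contained in no half-space. So $\Omega_n=\mathbb H_n^d$, and (c) holds with the determining set $\mathbb H_n^d$.

**(c)⇒(d).** The function $\operatorname{tr}F(tZ)$ is a sum of functions $v^*F(tZ)v$. By Lemma 3.1 it is $k$-convex near $0$ for every $k$. By (K) and Lemma 2.2(i) with $R=\infty$, its analytic extension has degree at most two.

**(d)⇒(a).** We first show that $P_4=0$. Let $p$ be the scalar nc polynomial obtained by taking the trace of each coefficient of $P_4$. Then $p(X)$ is a partial trace of $P_4(X)$, so $p(X)\succeq0$ by Lemma 3.3. Write
$$p=\sum_{i,j,k,l}\Gamma_{ij,kl}\,(x_ix_j)^*x_kx_l .$$
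We claim that $\Gamma\succeq0$. This is a simple case of Helton's sum of squares theorem [H], and we check it directly.

Given complex numbers $c_{ij}$, take an orthonormal basis $e_0,e_1,\dots,e_d,e_\infty$ and put
$$X_i=e_ie_0^*+e_0e_i^*+\sum_{j=1}^d\big(c_{ij}e_\infty e_j^*+\bar c_{ij}e_je_\infty^*\big).$$
Then $X_iX_je_0=\delta_{ij}e_0+c_{ij}e_\infty$, so
$$0\le e_0^*p(X)e_0=\sum\Gamma_{ij,kl}\big(\delta_{ij}\delta_{kl}+\bar c_{ij}c_{kl}\big).$$
Replacing $c$ by $\tau c$ and letting $\tau\to\infty$ proves the claim.

Thus $p=\sum_\nu q_\nu^*q_\nu$ with each $q_\nu$ homogeneous of degree two. By (d), $\operatorname{tr}p(Z)=\operatorname{tr}P_4(Z)=0$ on a determining set. So each $q_\nu$ vanishes on that set, and hence $q_\nu=0$. Therefore $\operatorname{tr}P_4(X)=0$ for every $X$. Since $P_4(X)\succeq0$, we get $P_4=0$.

Now let $X\in\mathcal B_n(r_{3n})$ and $f(t)=v^*F(tX)v$. By Lemma 3.1, $f$ is $3$-convex on an open interval containing $[0,1]$. It is $C^4$ near $0$, and $f^{(4)}(0)=24\,v^*P_4(X)v=0$. By Lemma 2.1, $f$ has degree at most two. Setting $t=1$ and varying $v$ gives $F(X)=(P_0+P_1+P_2)(X)$. This is a quadratic by Lemma 3.3. ∎

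## 6. Proof of Theorem C

Fix $\eta\in\mathbb C^N$ and put $G(X)=(\eta\otimes I)^*F(X)(\eta\otimes I)\in\mathbb H_n$. This map is convex, hence continuous.

*Step 1. If $K\in\mathbb H_n^d$ and $K_iv=0$ for all $i$, then $v^*G(X+K)v=v^*G(X)v$ for all $X$.*

By equivariance we may take $v=e_1$, so that $K=0\oplus Y$. The function $\varphi=e_1^*Ge_1$ is convex, and by hypothesis
$$\varphi(X+tK)\le\tfrac12\varphi(2X)+\tfrac12\varphi(2tK)=\tfrac12\varphi(2X)+\tfrac12\varphi(0).$$
A convex function of $t\in\mathbb R$ that is bounded above is constant.

*Step 2. $F$ is a polynomial map of degree at most two.*

Put $\Delta_KG(X)=G(X+K)-G(X)$. For $\nu=1,\dots,4$ let $K^\nu=(\xi_i^\nu w_\nu w_\nu^*)_{i=1}^d$, with $\xi^\nu\in\mathbb R^d$ and $w_\nu\in\mathbb C^n$. Set
$$S=\Delta_{K^1}\Delta_{K^2}\Delta_{K^3}\Delta_{K^4}G(X).$$
Difference operators commute. So Step 1 gives $v^*Sv=0$ whenever $v$ is orthogonal to some $w_\nu$. We claim that $S=0$ for a dense set of $(w_1,\dots,w_4)$.

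If $n=2$, then for a dense set of choices the four projections onto the lines $w_\nu^\perp$ span $\mathbb H_2$. This gives $S=0$.

If $n\ge3$, take $w_1,w_2,w_3$ linearly independent, and suppose $S\neq0$. The compression of $S$ to $w_\nu^\perp$ is zero, so $Sw_\nu^\perp\subseteq\mathbb Cw_\nu$ and $\operatorname{rank}S\le2$. If $Sw_\nu^\perp\ne0$, then $w_\nu\in\operatorname{ran}S$. If $Sw_\nu^\perp=0$, then $\operatorname{ran}S=(\ker S)^\perp=\mathbb Cw_\nu$. So $\operatorname{ran}S$ contains $w_1,w_2,w_3$, contradicting the rank bound.

By continuity, $S=0$ for all choices. Scaling the $\xi^\nu$ to zero gives $\partial_{K^1}\cdots\partial_{K^4}G=0$ as a distribution. Tuples of the form $K^\nu$ span $\mathbb H_n^d$, so $G$ is a polynomial of degree at most three. A convex polynomial of degree at most three on a whole vector space has degree at most two. Polarizing in $\eta$ gives the claim for $F$.

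*Step 3. $F$ is given by an nc polynomial.*

Write the first column of $X_i$ as $(a_i,b_i)\in\mathbb R\times\mathbb C^{n-1}$. By Steps 1 and 2, the block $(I\otimes e_1)^*F(X)(I\otimes e_1)$ is a polynomial of degree at most two in $a,b,\bar b$. It is invariant under $b_i\mapsto Wb_i$ for unitary $W$. Scalar unitaries exclude the terms with unequal degrees in $b$ and $\bar b$. Schur's lemma then shows that the block equals
$$c+\sum_i c_ia_i+\sum_{i,j}c_{ij}(a_ia_j+b_i^*b_j)+q(a),$$
where $c,c_i,c_{ij}\in M_N$ and $q$ is an $M_N$-valued quadratic form.

Put $Q=c+\sum c_ix_i+\sum c_{ij}x_ix_j$. Since $(X_iX_j)_{11}=a_ia_j+b_i^*b_j$, equivariance gives, for every unit vector $v$,
$$(I\otimes v)^*(F-Q)(X)(I\otimes v)=q(v^*X_1v,\dots,v^*X_dv).\tag{6}$$
Take $X_i=a_ie_{11}$ and $v=\cos\theta\,e_1+\sin\theta\,e_2$. The left side of (6) is a linear combination of $1,\cos2\theta,\sin2\theta$. The right side is $q(a)\cos^4\theta$. Hence $q=0$, and (6) gives $F=Q$. ∎

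**Corollary 6.1.** *Let $n\ge2$. A Hermitian nc polynomial of degree less than $2n$ that is convex on $\mathbb H_n^d$ has degree at most two. For $d\ge 2n$ this fails in degree $2n$.*

*Proof.* By Theorem C, each entry of the polynomial differs from a polynomial of degree at most two by a polynomial identity of $M_n$. There is no nonzero such identity of degree less than $2n$.

By the Amitsur–Levitzki theorem, $s_{2n}=\sum_\sigma\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(2n)}$ vanishes on $M_n$. So the Hermitian polynomial $x_1^2+i^ns_{2n}$ is convex at level $n$. ∎

## 7. Parameters, base points and quasiconvexity

*Proof of Theorem D.* We use the standard device of coordinatization, as in [PT]. Fix a real basis $E_1,\dots,E_{\kappa^2}$ of $\mathbb H_\kappa$ and put $d=g\kappa^2$. The formula
$$X_i=B_i\otimes I_m+\sum_rE_r\otimes Y_{ir}$$
defines an affine bijection $Y\mapsto X$ from $\mathbb H_m^d$ to $\mathbb H_{\kappa m}^g$. The lines in hypothesis (ii) are the images of the lines $Y=tZ$, with $Z$ in the first determining set of Section 1.

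For suitable decreasing radii, $Y\mapsto f_m(X)$ is a convex nc germ with values in $M_{N\kappa}\otimes M_m$. Hypotheses (i) and (ii) give conditions (b) and (c) of Theorem A, respectively. So near $Y=0$ this germ is a quadratic in $Y$, the same one for all $m$.

Write $s$ for $s\otimes I_m$ when $s\in M_\kappa$. Each $I_\kappa\otimes Y_{ir}$ is a sum of terms $s(X_i-B_i)t$ with $s,t\in M_\kappa$. So near the base point, each of the $N^2$ entries of $f_m(X)$ equals a finite sum $R(X)$ of terms
$$s,\qquad sX_it,\qquad sX_itX_ju\qquad(s,t,u\in M_\kappa),$$
with coefficients independent of $m$. It remains to show that the coefficients can be taken in the unital $*$-algebra $\mathcal A$ generated by $A$ and $B$.

Let $\mathcal A'$ be the commutant of $\mathcal A$. For unitary $W\in\mathcal A'\otimes M_m$ we have $R(W^*XW)=W^*R(X)W$ near the base point. This polynomial identity then holds for all complex $X$, and for each homogeneous part of $R$ separately.

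Collect the coefficients of the terms $sX_itX_ju$ into a tensor $\tau_{ij}=\sum s\otimes t\otimes u$. Take $m=3$ and $X_i=\xi_i\otimes e_{12}+\eta_i\otimes e_{23}$, with arbitrary $\xi_i,\eta_i\in M_\kappa$. The quadratic part of $R(X)$ is then $\sum s\xi_it\eta_ju\otimes e_{13}$. These values determine the $\tau_{ij}$, because
$$e_{ab}\,\xi\,e_{cd}\,\eta\,e_{pq}=\xi_{bc}\,\eta_{dp}\,e_{aq}.$$

Now take $W=\sum_{k=1}^3w_k\otimes e_{kk}$ with unitaries $w_k\in\mathcal A'$. Equivariance says that $\tau_{ij}$ commutes with $w_1\otimes w_2\otimes w_3$. Hence
$$\tau_{ij}\in(\mathcal A'\otimes\mathcal A'\otimes\mathcal A')'=\mathcal A\otimes\mathcal A\otimes\mathcal A.$$
The linear part is treated in the same way with $m=2$ and $X_i=\xi_i\otimes e_{12}$, and the constant part with $m=1$. Elements of $\mathcal A$ are polynomials in $A$ and $B$, so this yields $p$.

If all $f_m$ are real analytic everywhere, each entry equals its $R(X)$ for all $X$. Equivariance then holds for every unitary commuting with $A\otimes I_m$. So the argument applies with $\mathcal A$ generated by $A$ alone. ∎

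In particular, take no parameters $a$. *An nc function that is real analytic on every $\mathbb H_n^g$, and locally convex on some nonempty levelwise open set closed under direct sums, is a quadratic.* Theorem D, applied at any point $B$ of that set, gives this at the levels $\kappa m$. Direct sums give the other levels.

**Proposition 7.1.** *Let $F$ be an nc germ with $F(0)=0$. Suppose that $\{X\in\mathcal B_n(r_n):F(X)\prec M\}$ is convex for all $n$ and all $M\succ0$. Then, after shrinking the radii, either $F$ is convex or $F\preceq0$. If all $r_n=\infty$, then either $F$ is a convex quadratic or $F\preceq0$ everywhere.*

For polynomials, the last statement together with [H] is the theorem of [BM] in its Hermitian form. The proof uses the principle, known from [DK], that quasiconvexity of a sum of functions of separate variables forces convexity of summands.

*Proof.* Suppose $Z\in\mathcal B_k(r_{2n+k})$ and $w^*F(Z)w>0$ for some $w$. We show that $F_n$ is convex on $\mathcal B_n(r_{2n+k})$.

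Take $X,Y$ in this ball and a vector $v$. Put $S=X\oplus Y\oplus Z$ and $S'=Y\oplus X\oplus Z$. Let $u$ be the unit vector in the direction of $v\oplus v\oplus\tau w$. For large $\tau$,
$$c:=u^*F(S)u=u^*F(S')u>0.$$
Given $\varepsilon>0$, put $M=(c+\varepsilon)uu^*+\lambda(I-uu^*)$. By Schur complements, for large $\lambda$ we have $M\succ0$, $M\succ F(S)$ and $M\succ F(S')$. Hence $u^*F(\frac{S+S'}2)u<c+\varepsilon$. Letting $\varepsilon\to0$ and cancelling the $Z$ term gives
$$2v^*F\big(\tfrac{X+Y}2\big)v\le v^*F(X)v+v^*F(Y)v .$$

Also $v^*Fv$ is bounded above on each segment, since both endpoints lie in some convex set $\{F\prec\lambda I\}$. A midpoint convex function that is bounded above on a segment is convex there. So $F_n$ is convex on the stated ball.

If for every $k$ we have $F_k\preceq0$ near $0$, the second alternative holds. Otherwise there is a $k$ with such points $Z$ arbitrarily close to $0$, and $F$ is convex with radii $r_{2n+k}$.

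If all radii are infinite, a single such $Z$ makes every $F_n$ convex. Then $F_2$ is quadratic by Theorem C, and $F$ is quadratic by Theorem A. ∎

## 8. Sharpness

**Example 8.1 (convex germs need not be uniform or analytic).** Let $f(t)=-\log(1-t)+e^{-1/t^2}$, with $f(0)=0$. Then $K_k(f;0)=[1/(i+j)]\succ0$ for every $k$. By (K), $f$ is $k$-convex on some interval $(-r_k,r_k)$, so it defines a convex nc germ. It is not analytic at $0$. Since a function that is $k$-convex on one interval for all $k$ is analytic there, no choice of radii makes this germ both convex and uniform.

**Example 8.2 (the set in Theorem A must be determining).** Suppose $q=\sum q_{ij}x_ix_j\ne0$ vanishes on a set $\mathcal Z$. Let $x$ be the column of variables, and let $s$ be the row with entries $s_j=\sum_iq_{ij}x_i$. Then $q=sx$. Put
$$L=\begin{pmatrix}I_d&-s^*\\-s&1\end{pmatrix},\qquad\Lambda=\begin{pmatrix}x\\0\end{pmatrix},\qquad F=\Lambda^*L^{-1}\Lambda=\sum_ix_i^2+q^*(1-ss^*)^{-1}q .$$
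We have $L\succ0$ on a uniform ball. There $F$ is convex, because its epigraph is defined by the linear matrix inequality $\left(\begin{smallmatrix}Y&\Lambda^*\\ \Lambda&L\end{smallmatrix}\right)\succeq0$.

For $Z\in\mathcal Z$ we have $F(tZ)=t^2\sum Z_i^2$. Yet $P_4=q^*q\ne0$, so $F$ is not quadratic. Thus conditions (c) and (d), imposed on a set $\mathcal Z$, force every convex germ to be quadratic exactly when $\mathcal Z$ is determining.

For $d=2$ and $q=x_1x_2-x_2x_1$ we get $F_1=x_1^2+x_2^2$. So $n\ge2$ is necessary in (b). Here $\Omega_1=\mathbb R^2$, although at level one $L\succ0$ only on the unit disc.

**Example 8.3 (local convexity is needed at infinitely many levels).** The polynomial $\sum_{j=1}^{2k}t^j/j$ is $k$-convex near $0$ [HT]. So no bounded range of levels suffices for the local convexity hypothesis of Theorem A, in contrast with the global hypothesis of Theorem C.

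Finally, the function $t^2/(1-t/R)$ attains both bounds in (1).
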